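\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist{leftmargin=2.8em,itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\tops}{\operatorname{tops}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ot}{\widetilde O}

\title{Descent Tops Determine Almost Every Permutation Pattern}
\author{Claude}
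\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two patterns are descent-top Wilf-equivalent if the descent-top set has the same distribution on their avoiders in every length. We prove that almost every pattern of length $k$ is equivalent to no other pattern. Hence the number of equivalence classes is asymptotic to $k!$, and the same holds for every refinement, including the refinement by pinnacles. We encode permutations as words over growing alphabets and extract coefficients from the resulting avoidance probabilities. One family of coefficients gives approximate parents in the two Cartesian trees of the pattern. A second measures distances between entries. Together they reconstruct a typical pattern from right to left.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $S_n$ be the set of permutations of $[n]$, and let $\Av_n(\tau)$ consist of those with no subsequence order-isomorphic to the pattern $\tau$. The \emph{descent-top set} of $\pi\in S_n$ is
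\[
 \DT(\pi)=\{\pi_i: i<n,\ \pi_i>\pi_{i+1}\}.
\]
Patterns $\sigma$ and $\tau$ are \emph{$\DT$-Wilf-equivalent} if $\DT$ has the same distribution on $\Av_n(\sigma)$ and $\Av_n(\tau)$ for all $n$.

Motivated by a conjecture on Dumont permutations~\cite{BJ}, Burstein~\cite{Bur} classified the patterns of length three under this relation and conjectured the classification in length four. Zhou, Zang, and Yan~\cite{ZZY} proved several of the conjectured equivalences. Dong, Liu, and Zhao~\cite{DLZ} treated the pair $\{2143,3421\}$ by a bijection that also preserves pinnacles, and Zhang and Zhao~\cite{ZZ} treated this pair and $\{1243,3412\}$. Thus nontrivial equivalences are common among short patterns.

For long patterns, the difficulty is to prove that two patterns are \emph{not} equivalent. The avoiders of length $k$ reveal $\DT(\tau)$, but this separates the $k!$ patterns into at most $2^{k-1}$ groups. Excluding accidental coincidences is a familiar obstacle for ordinary Wilf-equivalence as well; see~\cite{AJO,Vat}. We overcome it for descent tops.

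\begin{theorem}\label{thm:main}
The proportion of patterns in $S_k$ that are $\DT$-Wilf-equivalent to some other pattern tends to $0$ as $k\to\infty$.
\end{theorem}

\begin{corollary}\label{cor:classes}
The number of $\DT$-Wilf classes in $S_k$ is $(1-o(1))\,k!$.
\end{corollary}

The theorem is asymptotic. It does not list the exceptional patterns, and the exact classification in every length remains open.

The proof has three parts. In Section~\ref{sec:frames}, we convert the descent-top distribution into avoidance probabilities for random words. The encoding is in the spirit of the Fran\c{c}on--Viennot insertion~\cite{FV} used in~\cite{Bur}. Reading information from the polynomial factor of a dominant exponential goes back to the automata of Br\"and\'en and Mansour~\cite{BM}. In Sections~\ref{sec:factors} and~\ref{sec:distance}, we extract two invariants of the pattern. In Section~\ref{sec:reconstruction}, we show that they separate any two typical patterns. Section~\ref{sec:consequences} treats related statistics.

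\section{Frames and random words}\label{sec:frames}

\subsection{Tops and duality}

Append a terminal symbol $\omega\in\{0,\infty\}$ to every permutation. It takes no part in pattern occurrences. An entry is a \emph{top} if the next symbol is smaller, and a \emph{non-top} otherwise. For $\omega=\infty$, the tops are the descent tops. For $\sigma,\tau\in S_k$, write $\sigma\sim\tau$ if the set of tops is equidistributed on their avoiders in every length. Length $k$ shows that $\sigma$ and $\tau$ then have the same tops.

Complementation exchanges the two terminal symbols, exchanges tops with non-tops, and preserves $\sim$. We allow either terminal symbol, so each statement has a \emph{dual} obtained by complementation.

Let $s(v)$ be the number of tops of $\tau$ larger than $v$, increased by one if $\omega=\infty$. The \emph{distance} between two entries is always the difference of their positions. A \emph{factor} is a block of consecutive positions.

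\subsection{Frames}

A \emph{frame} $\gamma$ of size $\ell$ with $m$ columns is an arrangement of $1,\dots,\ell$ and $m$ copies of $\square$. It must end in $\square$ if $\omega=\infty$. The copies of $\square$ are the \emph{columns}, numbered from left to right. Given a word $w=w_1\cdots w_n$ over $[m]$, put the value $\ell+n+1-i$ in column $w_i$ and write each column in increasing order. This gives a permutation $\gamma[w]$. For example, $\gamma=2\,\square\,1\,\square\,\square$ and $w=3132$ give $251346$.

An occurrence of $\tau$ in some $\gamma[w]$ has \emph{level} $j$ if exactly the entries $1,\dots,j$ of $\tau$ are represented by entries of the frame. Its \emph{code} lists the columns of $k,k-1,\dots,j+1$. Let $\F$ be the set of all codes for $\gamma$. For words, \emph{contains} means contains as a subsequence. Then $\gamma[w]$ avoids $\tau$ if and only if $w$ contains no word of $\F$.

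A top larger than $j$ is the largest entry of the occurrence in its column. So its column first appears in the code at that top, and distinct tops use distinct columns. If $\omega=\infty$, no top uses column $m$. In particular, $s(j)\le m$.

For an alphabet $\Sigma$, let $W_\Sigma(y)$ be the random word formed during time $y$ when each letter arrives according to an independent Poisson process of rate one. Fix $\ell$ and $m_1\le\dots\le m_p=m$. A \emph{configuration} is a frame together with sets $\Sigma_1\subseteq\dots\subseteq\Sigma_p=[m]$ of sizes $m_1,\dots,m_p$, where $m\in\Sigma_1$ if $\omega=\infty$. Let $W_i=W_{\Sigma_i}(y_i)$ be independent.

\begin{lemma}\label{lem:transfer}
The sum over all configurations of $\PP(W_1\cdots W_p\text{ avoids }\F)$ depends only on the $\sim$-class of $\tau$.
\end{lemma}

\begin{proof}
Fix $\pi$ and the lengths of words $w^{(i)}$ over $\Sigma_i$. It suffices to show that the number of choices of a configuration and words with $\gamma[w^{(1)}\cdots w^{(p)}]=\pi$ depends only on the tops of $\pi$.

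Let $T$ be the set of maxima of the nonempty columns, omitting column $m$ if $\omega=\infty$. It may be any set of values above $\ell$ that includes all tops above $\ell$. Cutting $\pi$ after the elements of $T$ recovers the nonempty columns. The number of ways to insert the remaining empty columns depends only on $\ell$, $m$, and $|T|$. Finally, $\Sigma_i$ must include each column whose maximum comes from $w^{(1)},\dots,w^{(i)}$. The number of such chains depends only on $T$.
\end{proof}

\subsection{Extracting coefficients}

For a finite family $\R$ of words over $\Sigma$, put
\[
 p_\R(y)=\PP(W_\Sigma(y)\text{ avoids }\R).
\]
Let $\R/w$ result from deleting, in each word of $\R$, the longest prefix contained in $w$. The process $\R/W_\Sigma(y)$ is a finite Markov chain with integer rates that never returns to a state it has left. Its state probabilities are therefore finite linear combinations of the functions $y^je^{-iy}/j!$. We write $[i,j]\,p$ for the coefficient of this function in $p$. Estimates in $y$ refer to $y\to\infty$ with everything else fixed.

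\begin{lemma}[Leading coefficient]\label{lem:leading}
If $X\in\R$ has length $D\ge1$, then $p_\R(y)=O(y^{D-1}e^{-y})$. Moreover, $[1,D-1]\,p_\R$ is $1$ if every word of $\R$ contains $X$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
Greedy matching of $X$ advances at rate one, so $p_{\{X\}}=e^{-y}\sum_{j<D}y^j/j!$. This proves the bound and the first case.

Suppose that $u\in\R$ does not contain $X=c_1\cdots c_D$. Then $u=u_1c_1u_2c_2\cdots u_j$, where $j\le D$ and $u_i$ avoids $c_i$. Condition on exactly $D-1$ matches of $X$ by time $y$. The $D$ waiting intervals have lengths tending to infinity in probability. The $i$th therefore contains $u_i$ with probability tending to one. Hence $p_\R=o(y^{D-1}e^{-y})$.
\end{proof}

\begin{lemma}[First occurrence]\label{lem:first}
Let $c\in\Sigma$ and $D\ge1$. Suppose that $p_{\R/wc}=O(y^{D-1}e^{-y})$ for every $w$ avoiding $c$, and put $\psi(w)=[1,D-1]\,p_{\R/wc}$. Let $w_*$ avoid $c$ and contain every $c$-free subsequence of every word of $\R$. Then, for $w$ avoiding $c$,
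\[
 p_{\R/w}=O(y^De^{-y}),\qquad p_{\R/w}-p_{\R/w_*}=O(y^{D-1}e^{-y}),
\]
and
\[
 [1,D-1]\,(p_{\R/w}-p_{\R/w_*})
 =\int_0^\infty\bigl(\E\,\psi(wW_{\Sigma\setminus\{c\}}(u))-\psi(w_*)\bigr)\,du .
\]
\end{lemma}

\begin{proof}
Write $W'=W_{\Sigma\setminus\{c\}}$. Conditioning on the first arrival of $c$ gives
\[
 p_{\R/w}(y)=e^{-y}\,\PP(wW'(y)\text{ avoids }\R)
 +\int_0^y e^{-u}\,\E\,p_{\R/wW'(u)c}(y-u)\,du .
\]
This proves the first bound. Now subtract the same formula for $w_*$. The families $\R/wW'(u)$ and $\R/w_*$ differ with probability exponentially small in $u$. Divide by $y^{D-1}e^{-y}/(D-1)!$ and apply dominated convergence.
\end{proof}

Fix $v\in[k]$ and take $m_1=s(v-1)$. Form $\F^+$ by deleting from each code its longest prefix over $\Sigma_1$ of length at most $k-v$. Form $\F^-$ in the same way with the bound $k-v+1$. A code is \emph{tight} if it places all of $k,\dots,v$ in columns of $\Sigma_1$. If no code is tight, then $\F^+=\F^-$.

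\begin{lemma}[Stopping at a prescribed entry]\label{lem:stop}
The sum over all configurations of
\begin{equation}\label{eq:difference}
 \PP(W_2\cdots W_p\text{ avoids }\F^+)-\PP(W_2\cdots W_p\text{ avoids }\F^-)
\end{equation}
depends only on the $\sim$-class of $\tau$.
\end{lemma}

\begin{proof}
Let $n_0=k-t_0$, where $t_0$ is the smallest top that is at least $v$, and let $n_0=0$ if there is none. Let $n_1=k-t_1$, where $t_1$ is the largest top below $v$, or $0$ if there is none. Then $n_0\le k-v<n_1$.

A prefix of a code over $\Sigma_1$ that is longer than $n_0$ places all tops that are at least $v$. These tops, together with column $m$ when $\omega=\infty$, exhaust $\Sigma_1$. The column of every other entry in the prefix is then forced. So all such prefixes are prefixes of one word $U$ of length $n_1$.

Outside an event of probability $O(y_1^{n_0-1}e^{-y_1})$, the word $W_1$ contains every word of length $n_0$ over $\Sigma_1$. Then $\F/W_1$ is determined by the number of matched letters of $U$, a Poisson variable truncated at $n_1$. For $n_0\le\mu<n_1$, the coefficient $[1,\mu]$ in $y_1$ therefore selects the family with $\mu$ letters matched. The limit $y_1\to\infty$ selects $\mu=n_1$. Apply this to Lemma~\ref{lem:transfer} with $\mu=k-v$ and $\mu=k-v+1$.
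\end{proof}

\section{Factors and Cartesian parents}\label{sec:factors}

\subsection{The factor invariant}

A \emph{$t$-factor} of $\tau$ is a maximal factor of entries larger than $t$. Let $\tops(F)$ be the number of tops of $\tau$ in $F$.

Let $t$ be a top, and consider the frames of size $t$ with $s(t)+1$ columns that admit an occurrence of level $t$. Their entries are ordered as in $\tau$. Each of the $t+1$ gaps around these entries corresponds to a possibly empty $t$-factor $F$. It needs $\tops(F)$ columns, and the last gap needs one more if $\omega=\infty$. One \emph{extra} column remains, and the gap that receives it determines the frame.

We call $t$ \emph{clear} if such a frame admits no occurrence of level below $t$ unless its extra column is in a gap adjacent to $t$. Clear non-tops are defined dually.

\begin{proposition}\label{prop:factors}
Suppose that $\sigma\sim\tau$ and that the top $t<k$ is clear in both. Then the set of pairs $(\min F,\tops(F))$, taken over the nonempty $t$-factors, is the same for $\sigma$ and $\tau$.
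\end{proposition}

\begin{proof}
Take $\ell=t$, $m=s(t)+1$, and $p=2$. For $t<v\le k$, put $D=v-t$ and apply $[1,D-1]-[1,D]$ to \eqref{eq:difference}. On the avoidance probability of a single word, this functional is $1$ if the length is $D$ and is $0$ otherwise.

The codes of level below $t$ have no spare column, so they are prefixes of one word. Suppose that a frame has only such codes, and that their largest level is $j$. Exactly one $\Sigma_1$ makes them tight. The contribution is $-1$ if $j=t-1$ and is $0$ otherwise, independently of $v$.

Now consider the frame whose extra column is in the gap of $F$. Since $t$ is clear, any code of level below $t$ extends a code of level $t$ and may be ignored. A tight code leaves a word $X$ of length $D$ in $\F^+$ and a shorter word in $\F^-$. By Lemma~\ref{lem:leading}, the configuration contributes $1$ if all words of $\F^+$ contain $X$, and $0$ otherwise.

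If $F$ has an entry in $(t,v]$, then $X$ uses a column in the gap of $F$. Some code leaves that column empty, so the contribution is $0$. Otherwise all codes end in $X$. There are then $\tops(F)+1$ choices of $\Sigma_1$ with a tight code, one for each column of the gap that $\Sigma_1$ may omit.

Up to a constant independent of $v$, the total is therefore
\[
 \sum_{\min F>v}(\tops(F)+1).
\]
Successive differences give all pairs with $\min F\ge t+2$. The remaining factor has minimum $t+1$, and its number of tops follows by subtraction.
\end{proof}

\subsection{Well-spread patterns}

From now on $k$ is large, and we ignore rounding. Put
\[
 L=\log^2k,\qquad K=k^{0.999},\qquad H=k-k^{0.99},\qquad \rho=k^{0.38},
\]
\[
 f(v)=L^6k/v,\qquad f^*(v)=f(k+1-v).
\]
The notation $\Ot$ hides powers of $L$. An entry is \emph{twinned} if another entry is within $\rho$ of it in both value and position.

A pattern is \emph{well spread} if it has the following properties and their duals.
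\begin{enumerate}[label=(W\arabic*)]
\item Let $V$ be an interval of values, and suppose that $\mu=n|V|/k\ge L$. Then any $n$ consecutive positions hold between $0.9\mu$ and $1.1\mu$ elements of $V$. Also, if $k^{0.015}\le n\le k^{0.2}$, any $n$ consecutive positions hold at least $0.9nk^{-0.01}$ tops larger than $H$.
\item Each interval $[v-f(v),v)$ with $f(v)<v$ has more than $L^5$ tops. Any $L^7$ consecutive values in $[k/L,k-k/L]$ include more than $L^5$ tops $t$ with $t+1$ a non-top. Any $k^{0.1}$ consecutive values above $K/4$ include more than $L^5$ tops $t$ with $t-1$ a top.
\item At most $L^4$ tops are not clear.
\item For each $i\in\{0,1,2\}$, any $k^{0.2}$ consecutive positions hold at most $L$ entries $x$ with $x-i$ twinned. Any $k^{0.2}$ consecutive values include at most $L$ twinned entries.
\end{enumerate}

\begin{lemma}\label{lem:spread}
A uniformly random $\tau\in S_k$ is well spread with probability $1-o(1)$.
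\end{lemma}

\begin{proof}
We use the Chernoff bounds for binomial and hypergeometric variables~\cite{Hoe}: a fixed relative deviation from a mean $\mu$ has probability $e^{-\Omega(\mu)}$. There are only polynomially many intervals, so this gives the first part of (W1). For the second, split the adjacent pairs of positions into two families of disjoint pairs, and reveal each family in turn. Each pair has its first entry above $H$ and its second below $H$ with conditional probability $(1+o(1))k^{-0.01}$.

For (W2), view $\tau$ and its terminal symbol as a uniform cycle, and reveal the successors of specified values one at a time. Each is uniform on the unused symbols that do not close a short cycle. For $n<v$, each value in the upper quarter of $[v-n,v)$ is followed by a value below $v/2$ with conditional probability at least $v/(5k)$. So this interval has at least $nv/(50k)$ tops whenever $nv\ge L^2k$. The two kinds of consecutive pairs have conditional probabilities $\Omega(1/L)$ and $\Omega(k^{-0.002})$. This proves (W2). It also shows that $t-t'\le L^2k/t$ when $t'$ is the largest top below $t$, or $0$ if there is none.

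For (W3), we may assume that no two distinct intervals of $L$ values occur in the same relative order. Indeed, two given intervals do so with probability $e^{-\Omega(L)}$, since $\Omega(L)$ of the conditions on consecutive values involve disjoint entries.

Let $t$ be a top that is not clear, and take a witnessing occurrence of level $j\in[t',t)$. Let $z$ be the nearest smaller entry to $t$ on the side of the extra column. The occurrence gives an increasing map $\phi\colon[j]\to[t]$, and $\phi(v)-v$ is nondecreasing and at most $t-t'$. If $z\le j$, then $\phi(z)\ne z$, because $z$ has the wrong number of columns on its left. Each positive displacement occurs fewer than $L$ times, by our assumption. Whether or not $z\le j$, we get $t-z\le(L+1)(t-t')\le2L^3k/t$.

Now $t$ is a top with probability at most $t/k$. Given its position and the set of positions of the smaller entries, each nearest smaller entry is uniform on $[t-1]$. Thus $t$ is a top that is not clear, in a pattern satisfying the preceding assumptions, with probability $O(L^3/t)$. Summing over $t$ and applying Markov's inequality gives (W3).

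For (W4), fix $i$ and an interval of positions. A failure yields a sequence of $100$ entries $x$, each with a twin of $x-i$, in which $x$ and $x-i$ have not been used earlier. Count these sequences one step at a time. If $x$ is within $2\rho$ of an earlier value, the expected number of choices is $O(\rho k^{-0.8})$. Otherwise the twin is also new, and the expected number is $O(k^{0.2}\rho^2/k)=O(k^{-0.04})$. The failure probability is therefore $O(k^{-4})$. For an interval of values, each step again contributes $O(k^{0.2}\rho^2/k)$.
\end{proof}

\subsection{Parents and first differences}

In this subsection $\sigma\sim\tau$ are well spread. Call a top \emph{usable} if it is clear in both. By (W2) and (W3),
\begin{equation}\label{eq:usable}
 [u,v)\text{ contains a usable top whenever }0\le u<v-f(v).
\end{equation}

Let $\lo(v)$ be the larger of the nearest smaller entries to the left and right of $v$, with a missing entry counted as $0$. Define $\hi(v)$ dually. These are the parents of $v$ in the minimum and maximum Cartesian trees~\cite{Vui}.

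\begin{lemma}\label{lem:parents}
If $z=\lo_\sigma(v)$ and $z'=\lo_\tau(v)$, then $|z-z'|\le f(\max(z,z'))$.
\end{lemma}

\begin{proof}
The entry $v$ is the minimum of a $t$-factor exactly when $\lo(v)\le t<v$. If $z<z'$, Proposition~\ref{prop:factors} shows that $[z,z')$ has no usable top. Apply \eqref{eq:usable}.
\end{proof}

\begin{lemma}[First difference]\label{lem:break}
Let each of $\alpha,\beta$ be $\sigma$, $\tau$, or the reverse of one of them. Suppose that they have a common suffix $Q$ with first entry $v$, preceded by $a$ in $\alpha$ and by $b$ in $\beta$. Let $t$ be a usable top with $a\le t<\min(b,v)$. Then $b<v$, and the $t$-factor of $\beta$ containing $b$ has an entry of $Q$ smaller than $b$.
\end{lemma}

\begin{proof}
Let $F$ and $F'$ be the $t$-factors containing $v$ in $\alpha$ and $\beta$. Then $F$ lies in $Q$, and $F'$ extends $F$ to the left. By Proposition~\ref{prop:factors}, $\min F$ is also the minimum of $F'$. This proves the second assertion.

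The proposition also shows that $F'\setminus F$ contains no element of the common top set of $\sigma$ and $\tau$. If $b>v$, the largest entry of $F'\setminus F$ has two smaller neighbors in $\beta$; it has a left neighbor because $a$ lies further left. Such an entry is a top in either orientation, a contradiction.
\end{proof}

\section{Measuring distances}\label{sec:distance}

The factor invariant confuses entries with nearby values. We separate them by measuring their distances from a third entry.

\subsection{Probes}

Relative to an entry $x$, a \emph{run} is a maximal increasing factor of entries that are at least $x-1$. The \emph{neighbors} of a run are the preceding and following runs, when these exist.

\begin{definition}
An entry $x\in[K/2,H]$ is a \emph{probe} for a top $a>x$ if the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item The entries $x-1$ and $x-2$ are tops, and none of $x,x-1,x-2$ is twinned.
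\item The run of $x$ does not contain $a$, and its neighbors have only entries below $a$.
\item Either any $a-x$ consecutive values in $(x,k]$ include an entry of the run of $x$, or the neighbors of the run of $x-1$ have only entries above $k-(a-x)$.
\end{enumerate}
\end{definition}

Put $d=k^{0.35}$.

\begin{proposition}\label{prop:distance}
Let $\sigma\sim\tau$ be well spread, and let $x$ be a probe for $a$ in both. There is a $t\in[x-3d,x-2d]$ with the following property. Let $I_\sigma$ and $I_\tau$ be the sets of entries at most $t$ that lie between $a$ and $x$ in the two patterns. If $|I_\tau|\le d$, then at most $|I_\tau|$ elements of $I_\sigma$ are untwinned in $\sigma$.
\end{proposition}

The proof finds a coefficient that counts frames holding two occurrences, in which the entries between $a$ and $x$ differ by a shift of one column. The smallest such frame needs about $|I_\tau|$ additional entries.

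By (W2) and (W4), we can choose $t$ in the stated range so that $t$ and $t-1$ are tops and $t+1$ is untwinned in both patterns. We use frames with $m=s(t)+1$ columns and size $\ell\in[t,t+d]$. Every level then lies in $[t-1,t+d]$. There is at most one code of level $t-1$, since it has no spare column.

\subsection{Comparing two occurrences}

For an occurrence $C$ and an entry $z$ of $\tau$, let $n_C(z)$ be the number of columns strictly to the left of the image of $z$. Let $T(z)$ be the number of tops larger than $t$ to the left of $z$, and put $h_C=n_C-T$. Give $h_C$ the boundary values $0$ on the left and $1$ on the right.

If $C$ has level $j$, then $h_C$ can decrease only just after a top in $(t,j]$, and only by one. Hence $-d\le h_C\le d+1$. If $j\le t$, then $h_C$ has a single step from $0$ to $1$, which we call the \emph{cut} of $C$. For $j=t-1$, the cut is just after $t$.

Fix an occurrence $A$ of level $j_A\le t$. We say that $C$ \emph{moves} $z$ if $n_C(z)\ne n_A(z)$. If $j\le t$, then $C$ moves exactly the entries between the two cuts, each by one column.

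\begin{lemma}\label{lem:move}
Let $C$ have level $j$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It moves at most $\ell-j_A$ untwinned entries of value at most $\min(j,j_A)$.
\item Every moved entry is within distance $k^{0.36}$ of the cut of $A$ or of a top in $(t,j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $\ell-j_A$ frame entries are unused by $A$. Suppose that the image of a moved entry $z$ under $C$ is the frame entry representing $z'$ under $A$. Then $z\ne z'$, $|z-z'|\le d+1$, and $|T(z)-T(z')|\le d+1$. By (W1), their distance is $O(dk^{0.015})$, which is less than $\rho$. So $z$ is twinned. This proves (i).

The function $h_C-h_A$ vanishes at both boundaries and decreases only at the places listed in (ii). Every maximal interval on which it is positive, or negative, therefore ends at such a place on one side. By (W1) and (W4), any $k^{0.36}$ consecutive positions hold $\Omega(k^{0.359})$ untwinned entries below $t$. By (i), they cannot all be moved.
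\end{proof}

\subsection{Proof of Proposition~\ref{prop:distance}}

Apply Lemma~\ref{lem:stop} with $v=x$, $p=3$, and $m_2=m_1+1$. Put $D=x-1-t$ and $q=a-x$. For one configuration, take the coefficient $[1,D-1]$ of \eqref{eq:difference} in $y_3$, and call the result $G(y)$, where $y=y_2$. Define
\[
 \Lambda=\bigl([2,q]-2\,[2,q+1]+[2,q+2]\bigr)\,G .
\]
For each $\ell$, the sum of $\Lambda$ over all configurations is the same for $\sigma$ and $\tau$. We show that $\Lambda$ is always $0$ or $1$ and determine when it is $1$. We may assume that some code is tight.

By (P1), each of $x,x-1,x-2$ is at distance more than $\rho$ from every other value in $[t-1,x]$. We use this repeatedly with Lemma~\ref{lem:move}(ii).

\smallskip\noindent\emph{Case 1: a tight code has level above $t$.}
Let $c_0$ be its column for $x$. Its word in $\F^-$ is shorter than $D$, and so is what remains of its word in $\F^+$ after reading $c_0$. Lemma~\ref{lem:first} applies with $c=c_0$ and $\psi=0$. Hence $G$ is a constant multiple of $e^{-y}$, and $\Lambda=0$.

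\smallskip
In the other cases, let $A$ be an occurrence with a tight code of the largest possible level. Write $c_0,c_1,\dots,c_D$ for its columns for $x,x-1,\dots,t+1$, and put $X=c_1\cdots c_D$. Then $c_0\in\Sigma_1$. Also $c_1\notin\Sigma_1$, since $x-1$ is a top.

\smallskip\noindent\emph{Case 2: $A$ has level $t-1$.}
If its code is the only one, the number of letters matched by $W_2$ is a truncated Poisson variable. Then $G$ has no term involving $e^{-2y}$.

Suppose that there is another code. The cut of $A$ is at $t$, so no occurrence moves $x$, $x-1$, or $x-2$. The word of $A$ in $\F^+$ is $c_0Xe$, where $e$ is the column of $t$. No other code contains $c_2\cdots c_De$, because its first $c_2$ is at $x-2$ and its level is at least $t$. By Lemma~\ref{lem:leading}, the avoidance probability is $O(y_3^{D-2}e^{-y_3})$ once $c_0$ and then $c_1$ have been read.

Suppose instead that $c_0$ has been read and no $c_1$ has followed. Reading enough letters other than $c_1$ reduces every code to its part beginning at $x-1$. Lemma~\ref{lem:first}, with $c=c_1$ and with $D-1$ in place of $D$, shows that the coefficient $[1,D-1]$ is a constant $\kappa$, independent of the word read. The same reasoning applies to $\F^-$. A second application, with $c=c_0$, shows that the coefficient is also constant before $c_0$ is read. Thus
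\[
 G=\text{const}\cdot e^{-y}+\kappa\,\PP(W_2\text{ contains }c_0\text{ but not }c_0c_1)-\kappa\,\PP(W_2\text{ avoids }c_1).
\]
No term involves $e^{-2y}$, so $\Lambda=0$.

\smallskip\noindent\emph{Case 3: $A$ has level $t$.}
If some code does not contain $X$, Lemma~\ref{lem:leading} gives $\psi=0$, and we conclude as in Case~1. Assume that all codes contain $X$. Since $c_1\notin\Sigma_1$, so do all words of $\F^\pm$.

Each occurrence leaves at least one of the tops $x-1,x-2$ unmoved. The column of that top first appears there in the code. A code of level above $t$ would then be too short to contain $X$. So all levels are at most $t$, and all moved entries are within distance $k^{0.36}$ of the cut of $A$.

For $u\in\F^+$, let $u^*$ be the shortest prefix whose deletion leaves a word not containing $X$. It ends in $c_1$. Let $\C$ be the family of those $u^*$ that avoid $c_0$, and let $\alpha(w)$ indicate that $w$ avoids $\C$. Suppose that $w$ avoids $c_0$. By Lemma~\ref{lem:leading},
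\[
 [1,D-1]\,p_{\F^+/wc_0w'}=
 \begin{cases}\alpha(w),&w'\text{ avoids }c_1,\\0,&\text{otherwise.}\end{cases}
\]
Let $\beta(w)$ be the expected time needed to complete a word of $\C$ when $w$ is continued by Poisson letters from $[m]\setminus\{c_0\}$. Put $\beta=0$ if $\C$ is empty. Let $\eta$ indicate that $c_1\in\Sigma_2$, and write $W'=W_{\Sigma_2\setminus\{c_0\}}$. Lemma~\ref{lem:first} gives
\begin{equation}\label{eq:G}
 G(y)=e^{-y}\bigl(\text{const}+\E\,\beta(W'(y))\bigr)
 +\int_0^ye^{-u-\eta(y-u)}\,\E\,\alpha(W'(u))\,du-e^{-\eta y}.
\end{equation}
If $\eta=0$, then $\alpha(W'(u))=1$ throughout.

Call a word \emph{short} if its longest prefix over $\Sigma_2$ has length at most $q$. If all words of $\C$ are short, both expectations in \eqref{eq:G} have the form $\text{const}+O(y^{q-1}e^{-y})$. Then $\Lambda=0$. There are three subcases.

\smallskip\noindent\emph{Case 3a: neither $x$ nor $x-1$ is ever moved.}
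Each $u^*$ reaches $x-1$ and so contains $c_0$. Thus $\C$ is empty and $\Lambda=0$.

\smallskip\noindent\emph{Case 3b: some occurrence moves $x-1$.}
The cut of $A$ is near $x-1$, so the run of $x$ always stays in column $c_0$. A word of $\C$ therefore lists the columns of consecutive values above $x$, none in the run of $x$. The last of them has been moved into column $c_1$, so it belongs to a neighbor of the run of $x-1$. Either alternative in (P3) bounds the length of the word by $q$. Again $\Lambda=0$.

\smallskip\noindent\emph{Case 3c: some occurrence moves $x$.}
The cut of $A$ is near $x$ and far from every value in $[t-1,x-1]$. Hence all codes have level $t$ and end in $X$. At its cut, $A$ has a column $e\notin\Sigma_1$ holding no top. This column is empty in $A$, by tightness. Let $z$ be the largest entry of the run next to $e$ on the side of $x$. Every word of $\C$ comes from an occurrence that moves $x$.

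Suppose that this run is the run of $x$, that $e$ precedes it, and that some occurrence has its cut inside it. That cut can be placed just after $x$, so $ec_1\in\C$. Every word of $\C$ contains this short word, and $\Lambda=0$.

Otherwise every occurrence that moves $x$ puts $z$ in column $e$ and all larger entries in $\Sigma_1$. Each word of $\C$ then lists the columns of $z,z-1,\dots,x-1$. It begins with $e$ and ends with $c_1$, and $\Sigma_2$ has at most one of these two letters. If $z<a$ or $e\notin\Sigma_2$, all these words are short.

It remains to treat $z\ge a$ and $\Sigma_2=\Sigma_1\cup\{e\}$. If an occurrence moves an entry of the neighboring run beyond $x$, that entry goes to column $c_0$. By (P2) it is smaller than $z$, so the occurrence contributes nothing to $\C$. Hence $\C$ has at most one word, in which the moved entries are those from the cut of $A$ through the run of $x$. If this word is present, $\beta$ is the number of its unmatched letters, and \eqref{eq:G} gives
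\[
 [2,j]\,G=\max(z-x+1-j,\,0).
\]
So $\Lambda=1$ if the word is present and $z=a$, and $\Lambda=0$ otherwise.

\smallskip\noindent\emph{The lower bound.}
If $\Lambda=1$ for a configuration of $\sigma$, there are two occurrences of level $t$, one of which moves every entry between $a$ and $x$. By Lemma~\ref{lem:move}(i), the set $I_\sigma$ has at most $\ell-t$ untwinned entries.

\smallskip\noindent\emph{The construction.}
It now suffices to find a configuration of $\tau$ with $\Lambda=1$ and $\ell=t+|I_\tau|$. Let $A$ be the occurrence of level $t$, in a frame of size $t$, that leaves an empty column $e$ immediately beside the run of $a$, on the side away from $x$. Let $C$ instead leave an empty column immediately beside the run of $x$, on the side away from $a$. Their frames differ only in that the entries of $I_\tau$ are shifted by one column. Superimpose them, giving the two copies of each entry of $I_\tau$ consecutive values. The resulting frame has size $\ell$ and admits both occurrences.

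This frame admits no occurrence of level above $t$. Such an occurrence would represent $t+1$ by a copy of some $z'\in[t+1-d,t]$ with $|T(z')-T(t+1)|\le d+1$, and $t+1$ would be twinned. Choose $\Sigma_1$ to make $A$ tight, and put $\Sigma_2=\Sigma_1\cup\{e\}$. By Lemma~\ref{lem:move}(ii), all codes end in $X$. We are in Case~3c with $z=a$, and $C$ supplies the word of $\C$. Thus $\Lambda=1$. \qed

\section{Reconstructing a typical pattern}\label{sec:reconstruction}

\subsection{Typical patterns}

Put $g=k^{0.997}$ and $\delta=L^3k/K$. We first describe two ways to find probes.

A \emph{factor of the first kind} is a factor $p\,x\,r\,r'\,p'\,l$ in which $x-1$ and $x-2$ are tops of the pattern, $l<p'$, and
\[
 \tfrac xk\in(0.04,0.05),\quad \tfrac rk\in(0.35,0.4),\quad
 \tfrac{r'}k\in(0.65,0.7),\quad \tfrac pk,\tfrac{p'}k,\tfrac lk\in(0.1,0.3).
\]
It ensures (P2) and (P3) for every top $a\ge0.45k$ outside the factor.

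For $a\ge K$, a \emph{factor of the second kind for $a$} is a factor $p\,x\,r\,p'\,l$ with
\[
 a-g<x<a-g/2,\qquad p,r,p',l\in(a-g/2,a),\qquad l<p'<r.
\]
We also require that $x-2$ be a top, and that the last $k^{0.95}$ positions contain a factor $l_1\,h_1\,(x-1)\,l_2\,h_2\,l_3$ with all $l_i<K/4$ and both $h_i>k-g/2$. These conditions ensure (P2) and (P3) for $a$.

Next we name two rare coincidences. An entry $a$ is \emph{special} if some $b>a$ is within distance $\delta$ of it and one of the following holds:
\begin{itemize}
\item $b-a\le2f^*(a)$;
\item some entry in $(a,a+f^*(a)]$ is within distance $f^*(a)$ of $a$.
\end{itemize}
An entry $a\le k/2$ is \emph{tied} if, for some $b\in(a,a+2L^6]$, one of the following holds:
\begin{itemize}
\item $b$ is within distance $2L^6$ of $a$;
\item $a$ and $b$ are tops, and there are entries $z,z'<b$, within distance $L^3k/a$ of $a$ and $b$ respectively, with $z\ne a$ and $|z-z'|\le f(\max(z,z'))$.
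\end{itemize}

\begin{lemma}\label{lem:typical}
With probability $1-o(1)$, a random pattern has the following properties and their duals.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item Any $k^{0.1}$ consecutive positions contain at least $k^{0.01}$ factors of the first kind, and at least $k^{0.01}$ of the second kind for each $a\ge K$.
\item No special entry $a$ lies in the last $2k^{0.95}$ positions, is adjacent to an entry in $(a-2g,a)$, or is within distance $2k^{0.1}$ of a twinned entry below $a-g/2$.
\item No tied entry is below $K$ or lies in the last $2k^{0.95}$ positions. No top $a\le k^{0.66}$ has another top in $(a,a+2L^6]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (T1), divide the interval into blocks of six positions. Reveal them in turn, each with the surroundings of the relevant $x-1$ and $x-2$. Only $O(k^{0.1})$ entries are ever revealed. The conditional probability of success is $\Omega(1)$ for the first kind. For the second it is
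\[
 \Omega\bigl((g/k)^7(K/k)^4k^{-0.05}\bigr)=\Omega(k^{-0.075}).
\]
The Chernoff bound gives (T1).

Writing $u=k+1-a$, the expected number of pairs and triples that make some entry special is
\[
 O\Bigl(\sum_{u\le k}\Bigl(\frac{f(u)\delta}{k}+\frac{u\delta}{k}\cdot\frac{f(u)^2}{k}\Bigr)\Bigr)=\Ot(k^{0.001}).
\]
The three further conditions in (T2) multiply this by $O(k^{-0.05})$, $O(k^{-0.003})$, and $O(k^{0.1}\rho^2/k)$. In the last two, the additional entries are smaller than $a$ and hence new. All three expectations tend to zero.

For (T3), we show that a given $a$ is tied with probability $\Ot(1/k)$. This is clear for the first alternative. In the second, the probability that $a$ is a top and $b$ is within distance $3L^3k/a$ of it is $\Ot(1/k)$. Otherwise the two neighborhoods are disjoint. For a given $z$, the probability that $a$ is a top with $z$ in its neighborhood is
\[
 O(1/k)+O(a/k)\cdot O(L^3/a)=\Ot(1/k),
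\]
according as $z$ is or is not the successor of $a$. The same bound holds conditionally for $b$ and $z'$. There are $O(\sum_zf(z))=\Ot(k)$ pairs $(z,z')$, which proves the claim.

Summing over $a<K$ gives $o(1)$. Restricting the position of $a$ to the last $2k^{0.95}$ positions gains a factor $O(k^{-0.05})$, and the sum over all $a$ is then $o(1)$. The last assertion fails with probability $\Ot(\sum_{a\le k^{0.66}}a^2/k^2)=o(1)$.
\end{proof}

We also need control near the two ends. Call $x\in[K,k-K]$ \emph{regular} if
\begin{itemize}
\item none of $x,x-1,x-2$ is twinned;
\item no entry above $H$ is within distance $k^{0.002}$ of $x$;
\item no entry in $(x,x+k^{0.99}]$ is within distance $k^{0.002}$ of $x-1$.
\end{itemize}
By (W1), the runs in (P2) and (P3) lie within distance $O(Lk/K)$ of $x$ and $x-1$. So a regular $x$ for which $x-1$ and $x-2$ are tops is a probe for every top above $H$.

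Fix constants $N$ and $N'$. Let $E$ consist of the first $N$ and the last $N$ entries. Let $B_0$ be the set of values outside $E$ that differ by at most $L^8$ from an element of $E$. Let $B_{j+1}$ be the set of values that differ by at most $L^8$ from $\hi(v)$ for some $v\in B_j$.

\begin{lemma}\label{lem:ends}
For every $\varepsilon>0$, there are $N,N'$ such that the following hold with probability at least $1-\varepsilon$ for all large $k$.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item The elements of $E$ lie in $[2k/L,k-2k/L]$ and differ pairwise by more than $\sqrt k$. For $x\in E$, none of $x,x-1,x-2$ is twinned. The last $N$ positions contain a factor of the first kind. The dual statements also hold.
\item For each $e\in E$, one of $\hi(e),\hi^2(e),\dots,\hi^{N'}(e)$ is a regular entry $x\le k-k/L$ for which $x-1$ and $x-2$ are tops.
\item Every element of $B_0\cup\dots\cup B_{N'}$ is regular and is at distance at least $\sqrt k$ from both ends.
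\end{enumerate}
\end{lemma}

\begin{proof}
Reveal a window of $k^{0.003}$ positions at each end. Then construct the first $N'$ ancestors of each $e\in E$, and the sets $B_j$ in order. Whenever one of these values $x$, or $x-1$, has not been revealed, reveal its position and a window of radius $k^{0.003}$ around it. There are $\Ot(1)$ windows. Each new center is uniform on the unrevealed positions, and each other new entry is uniform on the unrevealed values. The following statements hold with probability $1-o(1)$.

First, the windows are at mutual distances above $2\sqrt k$. Second, the nearest larger entry on one side of $v$ is nearly uniform on $(v,k]$. By induction over the $N'$ steps, all ancestors used are below $k-k/L^{O(1)}$ and within distance $\Ot(1)$ of their starting points. The boundedly many ancestors of elements of $E$ are below $k-k/L$.

Third, no revealed entry exceeds $H$. Fourth, no entry within distance $\Ot(1)$ of a center or of an end differs by less than $2k^{0.99}$ from another entry of its window. These two statements fail with probability $\Ot(k^{0.003-0.01})$. Finally, a twin of one of the $\Ot(1)$ relevant values has probability $\Ot(\rho^2/k)$, since values that are close by construction lie in different windows.

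This proves (E3) and the regularity in (E2). The first two assertions of (E1) also fail with probability $o(1)$. The last $N$ positions lack a factor of the first kind with probability $e^{-\Omega(N)}+o(1)$.

Given the two end windows, the values $x-1,x-2$ attached to the different ancestors of $e$ are distinct and unrevealed. Revealing their successors in turn, each pair consists of tops with conditional probability at least $(e/k)^2-o(1)$. So (E2) fails with probability at most
\[
 2N\int_0^1(1-u^2)^{N'}\,du+o(1).
\]
Choose $N$ and then $N'$ large.
\end{proof}

Fix $\varepsilon$, $N$, and $N'$. A pattern is \emph{typical} if, for $\omega=\infty$, it is well spread and satisfies the conclusions of Lemmas~\ref{lem:typical} and~\ref{lem:ends}. In the rest of this section, $\sigma\sim\tau$ are typical.

\subsection{The right end}

\begin{lemma}\label{lem:seed}
The patterns $\sigma$ and $\tau$ have the same last $N$ entries, in the same order.
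\end{lemma}

\begin{proof}
The number of $t$-factors of $\tau$, minus the number of maximal factors of entries at most $t$, is
\[
 \mathbf 1_{\tau_1>t}+\mathbf 1_{\tau_k>t}-1 .
\]
By Proposition~\ref{prop:factors} and its dual, this number is the same for $\sigma$ whenever $t$ is a usable top and $t+1$ is a usable non-top. By (W2) and (W3), there are such values $t$ on both sides of $\tau_k$, differing from it by at most $L^7$. Hence $\sigma_1$ or $\sigma_k$ differs from $\tau_k$ by at most $L^8$. Let $\sigma'$ be $\sigma$ or its reverse, chosen to end with that entry.

Suppose that the longest common suffix of $\sigma'$ and $\tau$ has length below $N$. Let it be preceded by $a$ in $\tau$ and by $b$ in $\sigma'$. We claim that $|a-b|\le L^8$. This is known if the suffix is empty. Otherwise let $v$ be its first entry. By (E1), \eqref{eq:usable}, and Lemma~\ref{lem:break}, the value $v$ is not between $a$ and $b$. Suppose, for example, that $a<b<v$. If $b-a>L^7$, there is a usable top in $[b-L^7,b)$. Lemma~\ref{lem:break} then gives an entry of the suffix differing from $b$ by at most $L^7$, contrary to (E1). The other orders follow by symmetry and duality.

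Thus $b$ belongs to the set $B_0$ of $\tau$. By (E2) for $\sigma$, it has an ancestor $x=\hi_\sigma^j(b)\le k-k/L$ that is regular in $\sigma$, with $x-1$ and $x-2$ tops. By (W1), $x$ is within distance $\Ot(1)$ of an end of $\sigma$. The dual of Lemma~\ref{lem:parents}, applied $j$ times, puts $x$ in the set $B_j$ of $\tau$. By (E3), $x$ is regular in $\tau$ and far from both ends. It is a probe in both patterns for every top above $H$.

Put $n=k^{0.15}$. In $\tau$, at least $1.8nk^{-0.01}$ tops above $H$ are within distance $n$ of $x$. For each of them, $|I_\tau|\le1.1nt/k$ in Proposition~\ref{prop:distance}. If its distance from $x$ in $\sigma$ exceeded $1.25n$, then $I_\sigma$ would have at least $1.125nt/k-L$ untwinned entries, which is too many. So all these tops lie in $1.26n$ consecutive positions at one end of $\sigma$. By (W1), these positions hold at most $1.39nk^{-0.01}$ entries above $H$, a contradiction.

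Hence $\sigma'$ and $\tau$ share their last $N$ entries. These include an increasing factor $x\,r\,r'$, by (E1). If $\sigma'$ were the reverse of $\sigma$, then $r$ would be a top of $\sigma$ but not of $\tau$. So $\sigma'=\sigma$.
\end{proof}

\subsection{Proof of the main theorem}

Suppose that $\sigma\ne\tau$. Let $Q$ be their longest common suffix, and let $v$ be its first entry. Put
\[
 \lambda=\begin{cases}0.45k,&|Q|<k^{0.95},\\ K,&|Q|\ge k^{0.95}.\end{cases}
\]
From here on the argument is valid for either terminal symbol.

\begin{lemma}[Location]\label{lem:location}
Let $z\ge\lambda$ be a top outside $Q$. The first $k^{0.1}$ positions of $Q$ contain a probe for $z$ in both patterns, arising from a factor of the second kind if $\lambda=K$. If $z$ is at distance $n\le k^{0.345}$ from $v$ in one pattern, then it is at distance at most $2n+L^2k/\lambda$ from $v$ in the other.
\end{lemma}

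\begin{proof}
If $|Q|<k^{0.1}$, use Lemma~\ref{lem:seed} and (E1). Otherwise (T1) supplies $k^{0.01}$ factors of the appropriate kind. All their defining entries lie in $Q$, apart from values that are only required to be tops. So they are factors of that kind in both patterns. By (W4), at most $6L$ of them fail (P1) in either pattern.

Apply Proposition~\ref{prop:distance}, noting that $t\ge\lambda/20$. The sets $I_\sigma$ and $I_\tau$ agree within $Q$. If $n'$ is the other distance, (W1) and (W4) give
\[
 0.9n't/k-L-L(2+n'k^{-0.2})\le1.1nt/k+2L .
\]
Hence $n'\le2n+O(Lk/t)$, which proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:classes}]
Let $Q$ be preceded by $a$ in $\tau$ and by $b$ in $\sigma$. By exchanging the patterns and complementing if necessary, we may assume that $a<b$ and that one of the following cases holds.

\smallskip\noindent\emph{Case 1: $a<v<b$ and $v\ge k/2$.}
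Lemma~\ref{lem:break}, \eqref{eq:usable}, and their duals give $v-a\le f(v)\le2L^6$ and $b-v\le f^*(v)$. The entry $b$ is a top larger than $\lambda$. By Lemma~\ref{lem:location}, it is within distance $\delta$ of $v$ in $\tau$. So $v$ is special in $\tau$ and adjacent to $a\in(v-2g,v)$. This contradicts (T2).

\smallskip\noindent\emph{Case 2: $v<a<b$ and $a\ge\lambda$.}
The entry $a$ is a top. By Lemma~\ref{lem:location}, it is within distance $\delta$ of $b$ in $\sigma$. We claim that it is special in $\sigma$.

This is immediate if $b-a\le2f^*(a)$. Otherwise choose a usable non-top $\theta\in(a,a+f^*(a)]$. By the dual of Lemma~\ref{lem:break}, $a$ is not the maximum of its maximal factor of entries below $\theta$ in $\tau$. By the dual of Proposition~\ref{prop:factors}, the same is true in $\sigma$. Since $k-a>2f^*(a)$, property (W1) bounds the length of that factor by $Lk/(k+1-\theta)\le f^*(a)$. This proves the claim.

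By (T2), $a$ is not in the last $2k^{0.95}$ positions of $\sigma$. Hence $\lambda=K$. Apply Proposition~\ref{prop:distance} to the probe for $a$ given by Lemma~\ref{lem:location}. Here $a-2g<t<a-g/2$. By (T2), no element of $I_\sigma$ is twinned, so $|I_\sigma|\le|I_\tau|$.

On the other hand, $I_\tau$ lies in $Q$ and is contained in $I_\sigma$. The successor of the top $a$ in $\sigma$ is outside $Q$, and it is at most $a-2g$ by (T2). It therefore belongs to $I_\sigma\setminus I_\tau$, a contradiction.

\smallskip\noindent\emph{Case 3: $v<a<b$ and $a<\lambda$.}
Either $a<K$ or $a$ lies in the last $2k^{0.95}$ positions of $\tau$. So $a$ is not tied in $\tau$, by (T3). If $b-a>2L^6$, there is a usable non-top in $(a,a+2L^6]$. The dual of Lemma~\ref{lem:break}, together with (W1), then makes $a$ tied. Hence $b-a\le2L^6$. Both $a$ and $b$ are tops, so (T3) gives $a>k^{0.66}$.

Put $z=\lo_\sigma(b)$ and $z'=\lo_\tau(b)$. By (W1), each is within distance $2Lk/a\le k^{0.341}$ of $b$ in its own pattern. Either $z=v$, or $z$ is the nearest smaller entry to the left of $b$ in $\sigma$. In the latter case $z$ is a non-top outside $Q$ with $z\le k+1-\lambda$, and the dual of Lemma~\ref{lem:location} applies. In both cases $z\ne a$, and $z$ is within distance $L^3k/a$ of $a$ in $\tau$. Lemma~\ref{lem:parents} gives $|z-z'|\le f(\max(z,z'))$. So $a$ is tied in $\tau$, a contradiction.

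\smallskip
Thus each class contains at most one typical pattern. For large $k$, at most $2\varepsilon k!$ patterns are not typical. In a class with more than one element, at least half of the elements are not typical. So at most $4\varepsilon k!$ patterns lie in such classes. Patterns of different lengths are never equivalent, and $\varepsilon$ was arbitrary. Both statements follow.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{Reversal and complementation}

Reversal turns descent tops into ascent tops. After the relabeling $v\mapsto n+1-v$, complementation turns them into ascent bottoms, and reverse-complementation turns them into descent bottoms. Each of these maps permutes $S_k$ and respects containment.

\begin{corollary}
Theorem~\ref{thm:main} and Corollary~\ref{cor:classes} hold with $\DT$ replaced by the set of descent bottoms, ascent tops, or ascent bottoms.
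\end{corollary}

\subsection{Joint distributions}

Refining a statistic can only split its equivalence classes.

\begin{corollary}
For any statistic that determines $\DT$, almost every pattern in $S_k$ is alone in its refined Wilf class, and there are $(1-o(1))\,k!$ classes.
\end{corollary}

This covers descent tops taken jointly with descent bottoms~\cite{Bur,ZZY}, with pinnacles~\cite{DLZ}, or with ascent tops and pinnacles~\cite{ZZ}. In particular, for almost every $\tau$, there is no length- and descent-top-preserving bijection from the avoiders of $\tau$ to the avoiders of any other pattern, although $\tau$ is Wilf-equivalent to all of its symmetric images.

\end{document}
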